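\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bm}{\mathbf m}
\newcommand{\al}{\alpha}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}
\title[$Q$-systems as cluster algebras: a short proof]{$Q$-systems as cluster algebras: a short proof for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Francesco and Kedem that the $Q$-system of any simple Lie algebra is a family of exchange relations in a cluster algebra. We write all the exchange matrices involved as Gram matrices of explicit vectors for one fixed skew-symmetric form. The theorem then reduces to the computation of a single column, which is the same for every Lie type and every mutation. The argument also covers $Q$-systems with coefficients and symmetrizable generalized Cartan matrices. We include the deduction of the polynomial property.
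\end{abstract}
\maketitle

\section{Introduction}

To a simple Lie algebra $\g$ one attaches a nonlinear recursion, the $Q$-system \cite{KR,HKOTY}. By theorems of Nakajima \cite{Nak} and Hernandez \cite{Her}, it is solved by the characters of the Kirillov--Reshetikhin (KR) modules of $U_q(\widehat\g)$.

Kedem \cite{Ke} showed for simply-laced $\g$ that, after a change of normalization, its equations are exchange relations in a cluster algebra in the sense of Fomin and Zelevinsky \cite{FZ}. The main theorem of Di Francesco and Kedem \cite[Theorem 3.1]{DFK} extends this to every simple $\g$. Their proof follows the exchange matrix through a full period, type by type. It quotes \cite{Ke} for $ADE$, and goes through five compound mutations for $B_r,C_r,F_4$ and six for $G_2$.

Several related constructions have appeared since. Williams \cite{Wi} obtains the simply-laced and twisted $Q$-systems from double Bruhat cells, but the non-simply-laced systems of \cite{DFK} lie outside his framework. Cluster realizations of non-simply-laced $T$-systems are given type by type in \cite{IIKKN}, and by reduction to rank two in \cite{HL}. Mizuno \cite{Mi} has a general theory, which produces a periodic sequence of mutations from a system of difference equations satisfying a certain symplectic identity. To use it here, one would still have to put the $Q$-system in the required form, verify that identity, and identify the resulting matrix.

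In this paper we prove the theorem directly from the definition of mutation. The recursion
\[
R_{\al,k+1}R_{\al,k-1}=R_{\al,k}^2+\cdots
\qquad\text{is paired with}\qquad
\gamma_{\al,k+1}+\gamma_{\al,k-1}=2\gamma_{\al,k},
\]
where the $\gamma_{\al,k}$ are vectors in a lattice with a fixed skew-symmetric form. The exchange matrices are Gram matrices of these vectors, and a mutation moves one step along one of the arithmetic progressions. Thus no sequence of matrices has to be computed, and the Lie types need not be separated.

The ingredients have precedents. The description of mutation as a change of basis is that of Fock and Goncharov \cite{FG}. In rank one, our vectors are the dyon charges of $SU(2)$ gauge theory, which are generated by mutation in \cite{ACC}. Cecotti and Del Zotto \cite{CDZ} interpret the initial matrix of \cite{DFK} as a Dirac pairing, with one Kronecker subquiver for each simple root. Ordering mutations by a time parameter is usual for $T$-systems \cite{IIKKN,HL,Mi}. The formula closest to our \eqref{pairing} is Lin's commutation relation for the quantum $Q$-system \cite[Lemma 3.5]{Lin}, which extends \cite{DFKq}. It has the same shape, with the inverse Cartan matrix in place of the Cartan matrix, and its proof uses the theorem of \cite{DFK}. Our contribution is to observe that \eqref{pairing} can be written down first, and that the theorem follows from it.

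Section \ref{defs} fixes notation and proves two elementary lemmas. The theorem is stated and proved in Section \ref{main}, without appeal to any outside result. In Section \ref{poly} we derive the polynomial property from it and the Laurent phenomenon. Section \ref{disc} describes some extensions, and Appendix \ref{coeff} adds coefficients.

\section{Definitions}\label{defs}

\subsection{The $Q$-system}
Let $\g$ have rank $r$, with simple roots labeled by $I_r=\{1,\dots,r\}$ and Cartan matrix $C_{\al\beta}=2(\al,\beta)/(\al,\al)$. We write $\beta\sim\al$ when $C_{\al\beta}<0$. Let $t_\al\in\{1,2,3\}$ be the squared length of a long root divided by that of $\al$, so that
\begin{equation}\label{sym}
t_\beta C_{\al\beta}=t_\al C_{\beta\al}.
\end{equation}
The \emph{normalized $Q$-system} has one relation for each $(\al,k)\in I_r\times\Z$:
\begin{equation}\label{Qsys}
R_{\al,k+1}R_{\al,k-1}=R_{\al,k}^2+\prod_{\beta\sim\al}\cT_k^{(\al,\beta)},
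\qquad
\cT_k^{(\al,\beta)}=\prod_{i=0}^{|C_{\al\beta}|-1}R_{\beta,\lfloor (t_\beta k+i)/t_\al\rfloor}.
\end{equation}
The $Q$-system of representation theory has a minus sign in place of the plus sign. The two differ by a rescaling, recalled in Section \ref{poly}.

We first remove the integer parts.

\begin{lemma}\label{floor}
Let $\beta\sim\al$, and put $c=|C_{\al\beta}|$, $d=|C_{\beta\al}|$. If $l$ is an integer with $l\le t_\beta k/t_\al\le l+1$, then
\[
\cT_k^{(\al,\beta)}=R_{\beta,l}^{\,c(l+1)-dk}\,R_{\beta,l+1}^{\,dk-cl},
\]
and both exponents are nonnegative.
\end{lemma}

\begin{proof}
We have $t_\beta/t_\al=d/c$ by \eqref{sym}. The subscripts in \eqref{Qsys} equal $\lfloor(dk+i)/c\rfloor$, since either $c=1$ and $i=0$, or $(t_\al,t_\beta)=(c,d)$. The hypothesis reads $cl\le dk\le c(l+1)$. Hence the $c$ integers $dk,\dots,dk+c-1$ lie in $[cl,c(l+2))$, and exactly $c(l+1)-dk$ of them are less than $c(l+1)$.
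\end{proof}

We call $u=k/t_\al$ the \emph{time} of the relation $(\al,k)$. By the lemma, its right-hand side involves only variables $R_{\beta,l}$ with $|l-t_\beta u|<1$. Take the $R_{\al,0}$ and $R_{\al,1}$ to be independent indeterminates. Solve the relations with $u>0$ for $R_{\al,k+1}$ in order of increasing time, and those with $u\le0$ for $R_{\al,k-1}$ in order of decreasing time. Each step uses only variables already found. Its result is subtraction-free, hence nonzero. So \eqref{Qsys} has a unique solution in rational functions of the initial data, and we put
\[
\cA=\{R_{\al,k}:\al\in I_r,\ k\in\Z\}.
\]

\subsection{Cluster algebras}
A \emph{seed} $(\bx,B)$ consists of a cluster $\bx=(x_1,\dots,x_n)$ of algebraically independent elements of a field of rational functions, and a skew-symmetric $n\times n$ integer matrix $B$. Write $[a]_+=\max(a,0)$. The \emph{mutation} $\mu_p$ replaces $x_p$ by $x_p'$ and $B$ by $B'$, where
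\begin{align}
x_px_p'&=\prod_i x_i^{[B_{ip}]_+}+\prod_i x_i^{[-B_{ip}]_+},\label{exch}\\
B'_{ij}&=\begin{cases}-B_{ij}&\text{if $i=p$ or $j=p$},\\
B_{ij}+\sgn(B_{ip})[B_{ip}B_{pj}]_+&\text{otherwise}.\end{cases}\label{mat}
\end{align}
It is an involution on seeds. The \emph{cluster variables} are the entries of all the clusters reached from a given seed by mutations.

A \emph{cluster graph} is a connected graph with a seed at each node, such that adjacent seeds differ by one mutation. Once nodes with equal seeds are identified, it is a quotient of a subtree of the $n$-regular tree of mutations, as in \cite[Section 2.2]{DFK}.

The following form of \eqref{mat} is standard \cite{FG}.

\begin{lemma}\label{basis}
Suppose $B_{ij}=\langle v_i,v_j\rangle$ for vectors $v_1,\dots,v_n$ in a lattice with a skew-symmetric form. Put
\[
v_p'=-v_p,\qquad v_i'=v_i+[B_{ip}]_+v_p\quad(i\ne p).
\]
Then $B'_{ij}=\langle v_i',v_j'\rangle$.
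\end{lemma}

\begin{proof}
This is clear if $i=p$ or $j=p$. Otherwise, with $a=B_{ip}$ and $b=B_{pj}$, we have $\langle v_i',v_j'\rangle-B_{ij}=[a]_+b+a[-b]_+$. This is $a[b]_+$ for $a\ge0$ and $a[-b]_+$ for $a\le0$, so it equals $\sgn(a)[ab]_+$.
\end{proof}

\section{The $Q$-system as a cluster algebra}\label{main}

Put
\[
B=\begin{pmatrix}C^t-C&-C^t\\ C&0\end{pmatrix},
\qquad
\bx[s]=\bigl((R_{\al,2st_\al})_{\al\in I_r},\,(R_{\al,2st_\al+1})_{\al\in I_r}\bigr)\quad(s\in\Z).
\]

\begin{thm}[{\cite[Theorem 3.1]{DFK}}]\label{mainthm}
For every simple Lie algebra $\g$ there is a cluster graph $\cG_\g$ with the following properties.
\begin{enumerate}
\item For each $s\in\Z$, some node carries the seed $(\bx[s],B)$.
\item The exchange relations along the edges are exactly the relations \eqref{Qsys}.
\item The union of the clusters at the nodes is $\cA$.
\end{enumerate}
\end{thm}

We give the graph and all its seeds explicitly, and then check one edge.

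\subsection{The graph}
For a real number $u$, let
\[
K_u=\{\bm\in\Z^r:\ m_\beta\le t_\beta u\le m_\beta+1\ \text{ for all }\beta\in I_r\}.
\]
The coordinate $m_\beta$ takes the two values $t_\beta u-1$ and $t_\beta u$ if $t_\beta u\in\Z$, and one value otherwise. So $K_u$ is the set of vertices of a cube, with one direction for each relation of time $u$.

\begin{defn}
The graph $\cG_\g$ is the union of the cubes $K_u$, taken with their edges.
\end{defn}

This graph is connected. Indeed, the times of the relations form a discrete set containing $\Z$. For $u$ strictly between two consecutive times $u_1<u_2$, the cube $K_u$ is a single point independent of $u$, and this point lies in both $K_{u_1}$ and $K_{u_2}$.

\subsection{The seeds}
Give $\Z^{2r}$ the skew-symmetric form $\langle e_i,e_j\rangle=B_{ij}$, and set
\[
\gamma_{\al,k}=k\,e_\al+(k-1)\,e_{\al+r}\qquad(\al\in I_r,\ k\in\Z).
\]
Then
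\begin{align}
\gamma_{\al,k+1}+\gamma_{\al,k-1}&=2\gamma_{\al,k},\label{linear}\\
\langle\gamma_{\beta,l},\gamma_{\al,k}\rangle&=l\,C_{\al\beta}-k\,C_{\beta\al}.\label{pairing}
\end{align}
The first identity is clear. The second holds because its left-hand side expands to
\[
lk(C_{\al\beta}-C_{\beta\al})-l(k-1)C_{\al\beta}+(l-1)kC_{\beta\al}.
\]

\begin{defn}\label{seeds}
For $\bm\in\Z^r$, let $\bx(\bm)$ consist of the $2r$ variables $R_{\beta,m_\beta}$ and $R_{\beta,m_\beta+1}$, $\beta\in I_r$. We put $R_{\beta,l}$ in position $\beta$ if $l$ is even, and in position $\beta+r$ if $l$ is odd. Attach a vector to each of them by the rule
\[
R_{\beta,m_\beta}\ \longmapsto\ \gamma_{\beta,m_\beta+1},
\qquad
R_{\beta,m_\beta+1}\ \longmapsto\ -\gamma_{\beta,m_\beta}.
\]
If $v_i$ is the vector in position $i$, let $B(\bm)_{ij}=\langle v_i,v_j\rangle$.
\end{defn}

At $\bm=\mathbf 0$ we have $v_i=e_i$, so $(\bx(\mathbf 0),B(\mathbf 0))$ is the seed $(\bx[0],B)$.

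\subsection{The mutations}

\begin{lemma}\label{step}
Let $\bm\in\Z^r$ satisfy $m_\al=k-1$ and
\begin{equation}\label{cond}
m_\beta\le t_\beta k/t_\al\le m_\beta+1\qquad\text{for all }\beta\sim\al.
\end{equation}
Let $\bm'$ be obtained by raising $m_\al$ to $k$, and let $p$ be the position of $R_{\al,k-1}$. Then the formulas for $\mu_p$ take $(\bx(\bm),B(\bm))$ to $(\bx(\bm'),B(\bm'))$, and the exchange relation is the relation $(\al,k)$ of \eqref{Qsys}.
\end{lemma}

\begin{proof}
We have $v_p=\gamma_{\al,k}$. For $\beta\ne\al$ write $l=m_\beta$, $c=|C_{\al\beta}|$ and $d=|C_{\beta\al}|$. By \eqref{pairing}, the off-diagonal entries in column $p$ of $B(\bm)$ are as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
x_i&v_i&\langle v_i,\gamma_{\al,k}\rangle\\ \hline
R_{\al,k}&-\gamma_{\al,k-1}&2\\
R_{\beta,l}&\gamma_{\beta,l+1}&-\bigl(c(l+1)-dk\bigr)\\
R_{\beta,l+1}&-\gamma_{\beta,l}&-(dk-cl)
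\end{array}
\]
The last two entries vanish unless $\beta\sim\al$. In that case, by Lemma \ref{floor}, they are nonpositive, and their negatives are the exponents in $\cT_k^{(\al,\beta)}$. So \eqref{exch} is the relation $(\al,k)$, and $x_p'=R_{\al,k+1}$.

The only positive entry in the column is the $2$. Hence Lemma \ref{basis} changes just two vectors. The one in position $p$, which now belongs to $R_{\al,k+1}$, becomes $-\gamma_{\al,k}$. The one belonging to $R_{\al,k}$ becomes $-\gamma_{\al,k-1}+2\gamma_{\al,k}=\gamma_{\al,k+1}$, by \eqref{linear}. These are the vectors that Definition \ref{seeds} prescribes at $\bm'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Place $(\bx(\bm),B(\bm))$ at the node $\bm$. An edge of $K_u$ in direction $\al$ raises $m_\al$ from $k-1$ to $k=t_\al u$, and \eqref{cond} holds by the definition of $K_u$. By Lemma \ref{step}, this edge is a mutation with exchange relation $(\al,k)$. Since $\cG_\g$ is connected and has a seed at $\mathbf 0$, it is a cluster graph. Every relation $(\al,k)$, and every variable $R_{\al,k}$, occurs in the cube $K_{k/t_\al}$. This proves (2) and (3).

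The node $\bm=(2st_\al)_{\al\in I_r}$ lies in $K_{2s}$, and its cluster is $\bx[s]$. Its vectors are obtained from those at $\mathbf 0$, position by position, on replacing each $\gamma_{\al,k}$ by $\gamma_{\al,k+2st_\al}$. This changes \eqref{pairing} by $2s(t_\beta C_{\al\beta}-t_\al C_{\beta\al})=0$. So $B(\bm)=B$, which proves (1).
\end{proof}

\begin{example}
The mutation sequences of \cite{DFK} are recovered by listing the times in $(0,2]$. In the simply-laced case these are $1$ and $2$, with mutations in positions $1,\dots,r$ and then $r+1,\dots,2r$. For $B_r,C_r,F_4$, let $\Pi_<$ and $\Pi_>$ be the sets of short and long simple roots, and let a prime denote a shift by $r$. The times $\frac12,1,\frac32,2$ give the positions
\[
\Pi_<,\qquad \Pi_>\cup\Pi_<',\qquad \Pi_<,\qquad \Pi_>'\cup\Pi_<'.
\]
For $G_2$, with $t_1=1$ and $t_2=3$, the times $\frac13,\frac23,\dots,2$ give
\[
\{2\},\quad\{4\},\quad\{1,2\},\quad\{4\},\quad\{2\},\quad\{3,4\}.
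\]
So $\cG_\g$ contains the graph constructed in \cite[Section 3]{DFK}, and Definition \ref{seeds} gives all its intermediate seeds.
\end{example}

\begin{example}
For $G_2$ and $\bm=(0,1)$, the cluster is $(R_{1,0},R_{2,2},R_{1,1},R_{2,1})$ and the vectors are $(e_1,-e_2,e_3,2e_2+e_4)$. Their Gram matrix is
\[
\left(\begin{array}{rrrr}0&2&-2&-1\\-2&0&-1&2\\2&1&0&-2\\1&-2&2&0\end{array}\right),
\]
which is the matrix $B^{(1)}$ of \cite[Section 3.3]{DFK}. The last column gives the next relation, $R_{2,1}R_{2,3}=R_{2,2}^2+R_{1,0}R_{1,1}^2$.
\end{example}

\section{Polynomiality}\label{poly}

For completeness we derive the principal application of the theorem. The argument is that of \cite[Section 4]{DFK}, where the idea is credited to Fomin, carried out one variable at a time. It uses the Laurent phenomenon \cite[Theorem 3.1]{FZ}: \emph{every cluster variable is a Laurent polynomial with integer coefficients in the cluster of any seed of the same cluster algebra.}

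Let $\nu=C^{-1}(1,\dots,1)^t$ and $\epsilon_\beta=\exp(\pi\sqrt{-1}\,\nu_\beta)$. Then
\begin{equation}\label{eps}
\prod_{\beta\in I_r}\epsilon_\beta^{C_{\al\beta}}=-1\qquad(\al\in I_r).
\end{equation}
Since $\cT_k^{(\al,\beta)}$ has degree $-C_{\al\beta}$, the variables $Q_{\al,k}=\epsilon_\al^{-1}R_{\al,k}$ satisfy \eqref{Qsys} with a minus sign in place of the plus sign. The KR boundary condition $Q_{\al,0}=1$ thus corresponds to the substitution $R_{\al,0}\mapsto\epsilon_\al$ for all $\al$. We denote it by $\varphi$. It is defined on Laurent polynomials in $\bx[0]$, hence on all cluster variables.

\begin{thm}[{\cite[Section 4]{DFK}}]\label{polythm}
If $y$ is any cluster variable of the cluster algebra with seed $(\bx[0],B)$, then $\varphi(y)$ is a polynomial in $R_{1,1},\dots,R_{r,1}$.
\end{thm}

\begin{proof}
Fix $\al$, and let $L$ be the ring of Laurent polynomials in the entries of $\bx[0]$ other than $R_{\al,1}$. The mutation $\mu_{\al+r}$ of the initial seed replaces $R_{\al,1}$ by $R_{\al,-1}=N/R_{\al,1}$, where
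\[
N=R_{\al,0}^2\Bigl(1+\prod_{\beta\in I_r}R_{\beta,0}^{-C_{\al\beta}}\Bigr)\in L.
\]
By \eqref{eps}, $\varphi(N)=0$. Expand
\[
y=\sum_j y_jR_{\al,1}^{\,j}=\sum_j y_jN^jR_{\al,-1}^{-j},\qquad y_j\in L.
\]
The Laurent phenomenon for the mutated seed gives $y_jN^j\in L$ for each $j$. For $j<0$ it follows that $y_j\in NL$, so $\varphi(y_j)=0$. Thus $\varphi(y)$ contains no negative power of $R_{\al,1}$, and $\al$ was arbitrary.
\end{proof}

\begin{cor}
Let $\chi_{\al,k}$, $k\ge0$, be nonzero elements of an integral domain containing $\C$, with $\chi_{\al,0}=1$. Suppose they satisfy the $Q$-system with the minus sign for $k\ge1$, as the KR characters do \cite{Nak,Her}. Then each $\chi_{\al,k}$ is a polynomial in $\chi_{1,1},\dots,\chi_{r,1}$.
\end{cor}

\begin{proof}
By Theorems \ref{mainthm} and \ref{polythm}, each $\varphi(Q_{\al,k})$ is a polynomial in the $Q_{\beta,1}$. The values of these polynomials at $Q_{\beta,1}=\chi_{\beta,1}$ obey the same relations and initial conditions as the $\chi_{\al,k}$. The two families agree by induction on time, since $\chi_{\al,k-1}\ne0$ can be cancelled in the relation $(\al,k)$.
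\end{proof}

\section{Discussion}\label{disc}

\subsection{Larger graphs}
Condition \eqref{cond} involves only the neighbors of $\al$. We may therefore enlarge $\cG_\g$ by repeatedly attaching edges which satisfy it, and Definition \ref{seeds} still gives the seeds. For instance, in type $A_3$ one can pass from $(0,1,1)$ to $(0,1,2)$, which is one of the additional nodes found in \cite[Section 5.2]{DFK}. Such vectors $\bm$ appear as generalized Motzkin paths in \cite{DFKq,Lin}.

\subsection{Other Cartan matrices}
The proof of Theorem \ref{mainthm} used that $C$ has finite type only once, to rewrite the subscripts in the proof of Lemma \ref{floor}. Let $C$ be any symmetrizable generalized Cartan matrix, choose positive integers $t_\al$ satisfying \eqref{sym}, and take the rewritten form
\[
\cT_k^{(\al,\beta)}=\prod_{i=0}^{|C_{\al\beta}|-1}R_{\beta,\lfloor(|C_{\beta\al}|k+i)/|C_{\al\beta}|\rfloor}
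\]
as the definition. Then Theorem \ref{mainthm} holds with the same proof. When $C$ is singular, \eqref{eps} may have no solution, and the sign should be handled as in the appendix. We do not consider the $T$-systems of \cite[Appendix B]{DFK}.

\appendix
\section{Adding coefficients}\label{coeff}

In \cite[Appendix A]{DFK}, the system \eqref{Qsys} is replaced by
\begin{equation}\label{Qcoeff}
R_{\al,k+1}R_{\al,k-1}=R_{\al,k}^2+q_\al\prod_{\beta\sim\al}\cT_k^{(\al,\beta)},
\end{equation}
where $q_1,\dots,q_r$ are further entries of the cluster which are never mutated. The matrix $B$ is augmented by the $r$ rows $(-I\ \ I)$.

To treat this version, adjoin basis vectors $f_1,\dots,f_r$ to the lattice, with
\[
\langle f_\beta,e_\al\rangle=-\delta_{\al\beta},\qquad
\langle f_\beta,e_{\al+r}\rangle=\delta_{\al\beta},\qquad
\langle f_\beta,f_\al\rangle=0,
\]
and attach $f_\beta$ to $q_\beta$ at every node. Then $\langle f_\beta,\gamma_{\al,k}\rangle=-\delta_{\al\beta}$. The column in Lemma \ref{step} gains a single nonzero entry, equal to $-1$, in the row of $q_\al$. This entry supplies the factor $q_\al$ in \eqref{Qcoeff}. It is negative, so the mutation fixes all the $f_\beta$. It does not depend on $k$, so the augmented matrix is the same at all the nodes $(2st_\al)_{\al\in I_r}$. Hence Theorem \ref{mainthm} holds for \eqref{Qcoeff}.

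The proof of Theorem \ref{polythm} also carries over, with $\varphi(R_{\al,0})=1$ and $\varphi(q_\al)=-1$, because again $\varphi(N)=0$. In this form it needs no rescaling, and it shows that the polynomials have integer coefficients.

\begin{thebibliography}{99}

\bibitem{ACC} M. Alim, S. Cecotti, C. C\'ordova, S. Espahbodi, A. Rastogi and C. Vafa, \emph{$\mathcal N=2$ quantum field theories and their BPS quivers}, arXiv:1112.3984.

\bibitem{CDZ} S. Cecotti and M. Del Zotto, \emph{4d $\mathcal N=2$ gauge theories and quivers: the non-simply laced case}, arXiv:1207.7205.

\bibitem{DFK} P. Di Francesco and R. Kedem, \emph{$Q$-systems as cluster algebras II: Cartan matrix of finite type and the polynomial property}, Lett. Math. Phys. \textbf{89} (2009), 183--216, arXiv:0803.0362.

\bibitem{DFKq} P. Di Francesco and R. Kedem, \emph{Quantum cluster algebras and fusion products}, arXiv:1109.6261.

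\bibitem{FG} V. V. Fock and A. B. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 865--930, arXiv:math/0311245.

\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem{HKOTY} G. Hatayama, A. Kuniba, M. Okado, T. Takagi and Y. Yamada, \emph{Remarks on fermionic formula}, Contemp. Math. \textbf{248} (1999), 243--291.

\bibitem{Her} D. Hernandez, \emph{The Kirillov--Reshetikhin conjecture and solutions of $T$-systems}, J. Reine Angew. Math. \textbf{596} (2006), 63--87.

\bibitem{HL} D. Hernandez and B. Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, arXiv:1303.0744.

\bibitem{IIKKN} R. Inoue, O. Iyama, B. Keller, A. Kuniba and T. Nakanishi, \emph{Periodicities of $T$ and $Y$-systems, dilogarithm identities, and cluster algebras II: Types $C_r$, $F_4$, and $G_2$}, arXiv:1001.1881.

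\bibitem{Ke} R. Kedem, \emph{$Q$-systems as cluster algebras}, J. Phys. A \textbf{41} (2008), 194011, arXiv:0712.2695.

\bibitem{KR} A. N. Kirillov and N. Yu. Reshetikhin, \emph{Representations of Yangians and multiplicities of occurrence of the irreducible components of the tensor product of representations of simple Lie algebras}, J. Soviet Math. \textbf{52} (1990), 3156--3164.

\bibitem{Lin} M. S. Lin, \emph{Quantum $Q$-systems and fermionic sums -- the non-simply laced case}, arXiv:1903.11492.

\bibitem{Mi} Y. Mizuno, \emph{Difference equations arising from cluster algebras}, arXiv:1912.05710.

\bibitem{Nak} H. Nakajima, \emph{$t$-analogs of $q$-characters of Kirillov--Reshetikhin modules of quantum affine algebras}, Represent. Theory \textbf{7} (2003), 259--274.

\bibitem{Wi} H. Williams, \emph{$Q$-systems, factorization dynamics, and the twist automorphism}, arXiv:1310.6624.

\end{thebibliography}
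\end{document}
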